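\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The size of Tate classes on cubic fourfolds over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tate conjecture is known for cubic fourfolds. It implies that about half of the smooth cubic fourfolds over $\F_p$ contain a surface that is not homologous to a complete intersection. We determine how large these classes are. The Hassett discriminant has order $p$, and its quotient by $p$ has an explicit limit law as $p$ tends to infinity in a residue class modulo $3$. We also show that the proportion of cubic fourfolds with an associated $K3$ surface tends to $0$ over $\F_p$, but to a positive limit over $\overline\F_p$. The main step is an essentially sharp bound for the number of cubic fourfolds with a given zeta function.
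\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the algebraic cycles whose existence is predicted by the Tate conjecture. For cubic fourfolds over finite fields, the conjecture was proved by Levin \cite{Le} in the ordinary case, and by Charles \cite{Ch} in characteristic at least $5$; see also \cite{MP}. These theorems do not say how complicated the cycles have to be.

Let $X$ be a smooth cubic fourfold over $\F_p$, and let $\overline X=X_{\overline\F_p}$. Let $A(\overline X)$ be the image of $CH^2(\overline X)$ in $\prod_{\ell\neq p}H^4(\overline X,\Z_\ell(2))$, and let $A(X)$ be its Galois-invariant part. Both contain the square $\eta$ of the hyperplane class. For $z\in A(\overline X)$, put
$$d(z)=3z^2-(z\cdot\eta)^2.$$
If $A(X)$ has rank $2$, write $d(X)$ for its discriminant. This is the invariant by which Hassett \cite{Ha} labels special cubic fourfolds. All probabilities refer to the uniform measure on smooth cubic forms in six variables over $\F_p$. Here is our main result.

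\begin{thm}\label{main}
Fix $r\in\{1,2\}$, and let $p$ tend to infinity with $p\equiv r \bmod 3$. With probability tending to $1/2$, we have $A(\overline X)=\Z\eta$. With probability tending to $1/2$, the groups $A(X)$ and $A(\overline X)$ have ranks $2$ and $3$. Conditionally on the second event, $d(X)/p$ converges in law to
$$\frac{2\det(1-u)}{\beta_r}.$$
Here $u$ is Haar-distributed in the compact group $USp(20)$, and $\beta_r$ is an independent random positive integer, given in Definition \ref{beta}.
\end{thm}

The assertions on ranks are a standard consequence of the Tate conjecture and of Deligne's equidistribution theorem. The new point is the limit law, and in particular the fact that it has no mass at $0$. The same proof bounds all cycles on $\overline X$ from below.

\begin{cor}\label{degree}
Let $\psi$ be any function tending to infinity. With probability tending to $1$, every $z\in A(\overline X)\setminus\Z\eta$ satisfies $d(z)\geq p/\psi(p)$, and every integral surface in $\overline X$ whose class is not in $\Z\eta$ has degree at least $\sqrt p/\psi(p)$.
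\end{cor}

Following Hassett, call an integer \emph{admissible} if it is not divisible by $4$, by $9$, or by any odd prime congruent to $2$ modulo $3$. We say that $X$, respectively $\overline X$, \emph{has an associated $K3$ surface} if $d(z)$ is admissible for some $z$ in $A(X)$, respectively in $A(\overline X)$. Over $\C$, this condition defines a countable union of divisors. Over finite fields, its frequency depends on whether the ground field is extended.

\begin{thm}\label{K3}
\begin{enumerate}
\item The probability that $X$ has an associated $K3$ surface is $O((\log p)^{-1/2})$.
\item As $p$ tends to infinity with $p\equiv r\bmod 3$, the probability that $\overline X$ has an associated $K3$ surface tends to a limit $\kappa_r$, and $0<\kappa_r<1/2$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remark.} We prove no new case of the Tate conjecture, and the method says nothing beyond cohomology of $K3$ type, where the main open problems lie. The results are a quantitative complement to \cite{Ch}, and are more limited in scope than that paper.

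\bigskip

A formula of Artin--Tate type, as in \cite{Tate}, expresses a special value of the zeta function of $X$ as the product of $d(X)$ and the order of a finite group, which plays the role of a Tate--Shafarevich group. Equidistribution controls this product, as the Brauer--Siegel estimates of \cite{HP} do in a related setting. The difficulty is to separate the two factors. The part of the finite group at a fixed prime $\ell$ is governed by the Chebotarev theorem, as in the work of Feng, Landesman and Rains \cite{FLR} on Selmer groups; the law of $\beta_r$ is an analog of the one predicted by Delaunay \cite{De} in rank one. However, this argument only reaches primes $\ell$ below a small power of $p$, whereas primes of size up to $\sqrt p$ can occur.

We deal with the large primes by counting cubic fourfolds with a given zeta function. Let $P$ be the characteristic polynomial of the geometric Frobenius on the primitive part of $H^4(\overline X,\Q_\ell(2))$. It has degree $22$. The determinant of Frobenius is $\pm1$, and we call it the \emph{sign} of $X$. If the sign is $-1$, then $P=(x^2-1)Q$. We say that $X$ is \emph{general of sign $-1$} if moreover $P$ is separable, no root of $Q$ is a root of unity, and none of the numbers $Q(1)$, $Q(-1)$ and the trace of Frobenius is an integer.

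\begin{thm}\label{count}
Let $\varepsilon>0$. For every polynomial $Q$, the probability that $X$ is general of sign $-1$ with $P=(x^2-1)Q$ is $O_\varepsilon(p^{-10+\varepsilon})$, uniformly in $Q$.
\end{thm}

\noindent\textbf{Remark.} There are only $O(p^{10})$ possible polynomials $Q$, so the exponent $10$ cannot be improved.

\bigskip

The proof of Theorem \ref{count} uses the Kuga--Satake construction to attach a lattice with a rational isometry to $X$. This follows the work of Nygaard \cite{Ny} and Taelman \cite{Tae} on ordinary $K3$ surfaces, and that of Levin. Such lattices are counted by orbital integrals. The idea of reading these as densities of characteristic polynomials comes from \cite{Ge,FLN,AAGG}. We bound the densities independently of the prime, using the theorems of Aizenbud--Avni \cite{AA} and Cluckers--Glazer--Hendel \cite{CGH} on morphisms with rational singularities. The first part of Theorem \ref{K3} does not need Theorem \ref{count}. It is a sieve argument in the spirit of \cite{Kow}.

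\bigskip

In section \ref{reduction}, we deduce the other results from Theorem \ref{count} and from two auxiliary statements, Propositions \ref{lift} and \ref{FRS}. These two are proved in sections \ref{KS} and \ref{local}. The last section contains the proof of Theorem \ref{count}. Throughout, $p$ is larger than an absolute constant.

\section{Preliminary reductions}\label{reduction}

\subsection{Two auxiliary statements}\label{notation}

Let $H$ be the middle cohomology lattice of a complex cubic fourfold. It is unimodular, and $\eta^2=3$. The primitive lattice is
$$L=\eta^\perp\simeq A_2\oplus U^2\oplus E_8^2.$$
Let $V=L\otimes\Q$. A subscript $\ell$ denotes the tensor product with $\Z_\ell$. Spinor norms are taken with respect to the form $x^2/2$.

Let $K_\ell$ be the group of isometries of $H_\ell$ fixing $\eta$. Equivalently, it consists of the isometries of $L_\ell$ acting trivially on the discriminant group. Its elements have unit spinor norm. For $\ell\neq 3$ this holds because $L_\ell$ is even and unimodular. For $\ell=3$, writing an isometry as a product of reflections shows that it acts on the discriminant group by $(-1)^v$, where $v$ is the valuation of its spinor norm.

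Frobenius gives an element $\gamma_\ell\in K_\ell$ for $\ell\neq p$, well defined up to conjugacy. The polynomial $P$ has coefficients in $\Z[1/p]$ and roots on the unit circle. Since $h^{3,1}=1$ and $h^{4,0}=0$, Mazur's inequality \cite{Ma} gives $pP\in\Z[x]$. If the sign is $-1$, write
$$Q(x)=x^{10}R(x+x^{-1}).$$
Then $R$ is monic of degree $10$, and the coefficients of $pR$ are integers of size $O(p)$.

Suppose that $X$ is general of sign $-1$. Then $pQ(1)$ and $pQ(-1)$ are positive integers prime to $p$. Since the trace has $p$-adic valuation $-1$, the polynomial $Q$ has one root of valuation $-1$, one of valuation $1$, and $18$ unit roots. An irreducible factor of $Q$ that avoids the first root would be cyclotomic by Kronecker's theorem. Hence $Q$ is irreducible, and $E=\Q[x]/(Q)$ is a CM field.

Fix an isomorphism $\overline\Q_p\simeq\C$.

\begin{prop}\label{lift}
\begin{enumerate}
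\item For every $X$ and every $\ell\neq p$, the spinor norm of $\gamma_\ell$ is $p$ modulo squares.
\item Let $X$ be general of sign $-1$. There exist a smooth cubic fourfold $\mathcal X$ over $\Z_p$ lifting $X$ and, after identifying $H^4(\mathcal X_\C,\Z)$ with $H$, a Hodge isometry $\gamma\in O(V)$ with the following properties. It induces $\gamma_\ell$ for every $\ell\neq p$, and there is a decomposition
\begin{equation}\label{slopes}
L_p=L^{(-1)}\oplus L^{(0)}\oplus L^{(1)},\qquad \gamma L^{(i)}=p^iL^{(i)}.
\end{equation}
\end{enumerate}
\end{prop}

Now let $\Lambda$ be a nondegenerate lattice of rank $2m+2$, and let $O^-(\Lambda)$ be the scheme over $\Z[1/2]$ of its isometries of determinant $-1$. The characteristic polynomial of such an isometry has the form $(x^2-1)x^mR(x+x^{-1})$, with $R$ monic of degree $m$. The coefficients of $R$ define a morphism
$$c:O^-(\Lambda)\ra\A^m.$$

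\begin{prop}\label{FRS}
Over $\C$, the morphism $c$ is flat, and its fibers are integral with rational singularities.
\end{prop}

\subsection{Equidistribution}

Let $\Theta_\ell\subset K_\ell$ be the subgroup of elements with trivial determinant and trivial spinor norm. By Proposition \ref{lift}, the coset $C_\ell=\gamma_\ell\Theta_\ell$ depends only on $p$ and on the sign of $X$. For $n$ prime to $p$, let $C(n)$ be the reduction modulo $n$ of $\prod_{\ell\mid n}C_\ell$.

\begin{prop}\label{equi}
Each sign has probability $1/2+O(p^{-1/2})$. Conditionally on the sign, the following statements hold.
\begin{enumerate}
\item There is an absolute constant $a$ such that, for $n$ prime to $p$ and $W\subset C(n)$ stable under conjugation, Frobenius lies in $W$ with probability
$$|W|/|C(n)|+O(n^ap^{-1/2}).$$
\item For fixed $n$ and $p\ra\infty$, the polynomial $P$ is asymptotically independent of the class of Frobenius modulo $n$. It is distributed like the characteristic polynomial of a Haar-distributed element of the corresponding component of the compact group $O(22)$.
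\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the scheme of smooth cubic forms. By Beauville \cite{Be}, the monodromy group over $\C$ is the group of isometries of $H$ that fix $\eta$ and have trivial real spinor norm. It is generated by reflections in vectors of square $2$. By strong approximation for the spin group, its subgroup of determinant $1$ is dense in $\prod_\ell\Theta_\ell$. Every subgroup of finite index of the latter subgroup is Zariski dense in $SO(V)$.

Choose a normal crossings compactification of $B_\Q$, and spread it out over some $\Z[1/N]$. A finite \'etale cover of $B$ over $\Z[1/Nn]$ is tame along the boundary. So its geometric fibers all have the same Betti numbers, and their sum is bounded by a constant times the degree of the cover. In particular, the geometric monodromy in characteristic $p$ is the same as over $\C$.

Statement (1) and the assertion on signs now follow from the Lefschetz trace formula and Deligne's bounds, applied to the twists of the cover of level $n$ on which the determinant is trivialized. Statement (2) is Deligne's equidistribution theorem \cite[Chapter 9]{KS}, applied on the same twists.
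\end{proof}

For the sign $-1$, the limit law of $Q$ is that of the characteristic polynomial of an element of $USp(20)$, see \cite[5.0]{KS}. The conditions in the definition of a general cubic fail on a closed set of measure zero that does not depend on $p$. So almost all $X$ of sign $-1$ are general. Similarly, for almost all $X$ of sign $1$, no root of $P$ is a root of unity, and then $A(\overline X)=\Z\eta$.

If $\ell\neq 3$, the lattices $U\otimes\Z_\ell$ and $A_2\otimes\Z_\ell$ have similitudes with any unit multiplier. Hence so does $L_\ell\simeq(A_2\oplus U^{10})\otimes\Z_\ell$. Conjugation by a similitude multiplies the spinor norm of an element of determinant $-1$ by the multiplier. Therefore \emph{for $\ell\neq 3$, the cosets of $\Theta_\ell$ of determinant $-1$ are all conjugate under similitudes}. At $\ell=3$, the coset $C_3$ depends only on the sign and on $p$ modulo $3$.

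\begin{lem}\label{modl}
Let $\ell\geq5$, and let $g$ be uniformly distributed in the reduction modulo $\ell$ of a coset of $\Theta_\ell$, acting on $L/\ell L$.
\begin{enumerate}
\item If $\det g=-1$, the dimensions of $\ker(g-1)$ and $\ker(g+1)$ are odd. They are both equal to $1$ with probability $1-O(\ell^{-2})$.
\item If $\det g=-1$, the probability that $Q(1)=Q(-1)=0$ is $O(\ell^{-2})$.
\item For either determinant, the probability that all fixed vectors of $g$ are isotropic is at least $\ell^{-1}-O(\ell^{-3/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
The parity in (1) follows from $\det g=(-1)^{\mathrm{rank}(g-1)}$. By Witt's theorem, $\Theta_\ell$ has $\ell+1$ orbits on $L/\ell L$. The average number of fixed vectors over a coset is therefore at most $\ell+1$. So $\dim\ker(g-1)\geq3$ has probability at most $(\ell+1)\ell^{-3}$. The same applies to $-g$.

By Proposition \ref{FRS} and the Lang--Weil estimates, if $\det g=-1$ then $c(g)$ takes each value with probability $\ell^{-10}(1+O(\ell^{-1/2}))$. Here we use that the two cosets of determinant $-1$ are conjugate. This gives (2), and shows that $Q(1)=0$ has probability $\ell^{-1}+O(\ell^{-3/2})$. If $Q(1)=0$ and $\ker(g-1)$ is a line, this line lies in $\mathrm{im}(g-1)=\ker(g-1)^\perp$, so it is isotropic. With (1), this proves (3) for the determinant $-1$. For the determinant $1$, there is no nonzero fixed vector with probability $1-O(\ell^{-1})$.
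\end{proof}

\subsection{A formula for the discriminant}

For $g\in K_\ell$, let $b^\pm_\ell(g)$ be the order of the torsion subgroup of $H_\ell/(g\mp1)H_\ell$. These functions are locally constant on the set of elements of determinant $-1$ whose characteristic polynomial on $L_\ell$ is separable. This set has full measure in each coset of determinant $-1$. For such $g$ and for $\ell\geq5$, we have $b_\ell^\pm(g)=1$ if $\ker(g\mp1)$ is a line in $L/\ell L$. Otherwise this kernel has dimension at least $3$, and $\ell^2$ divides $b_\ell^\pm(g)$.

\begin{df}\label{beta}
For each prime $\ell$, choose independently a Haar-distributed element $g_\ell$ of the coset of $\Theta_\ell$ with determinant $-1$ and spinor norm $1$ if $\ell\neq3$, or spinor norm $r$ if $\ell=3$. Set $\beta_r=\prod_\ell b^+_\ell(g_\ell)$.
\end{df}

By Lemma \ref{modl} and the Borel--Cantelli lemma, $\beta_r$ is almost surely finite.

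\begin{prop}\label{AT}
Let $X$ be general of sign $-1$. Let $\gamma$ be as in Proposition \ref{lift}, extended by $\gamma\eta=\eta$. Then $A(\overline X)=H\cap\ker(\gamma^2-1)$, and this is the lattice of integral Hodge classes on $\mathcal X_\C$. It is positive definite of rank $3$, and $A(X)$ has rank $2$. If $v_\pm$ generates $L\cap\ker(\gamma\mp1)$, then
\begin{equation}\label{formula}
d(X)\prod_{\ell\neq p}b^+_\ell(\gamma_\ell)=2pQ(1),\qquad
v_-^2\prod_{\ell\neq p}b^-_\ell(\gamma_\ell)=4pQ(-1).
\end{equation}
\end{prop}

\begin{proof}
The lines $\Q v_\pm$ are Hodge substructures, so they consist of Hodge classes. Their orthogonal complement in $V$ is an irreducible $\Q[\gamma]$-module whose complexification contains $H^{3,1}$. It therefore contains no nonzero Hodge class. So $A=H\cap\ker(\gamma^2-1)$ is the lattice of Hodge classes, and it is positive definite.

The lattice $L^{(0)}$ is self-dual. The characteristic polynomial of $\gamma$ on it is $(x^2-1)Q_0$, where $Q_0(\pm1)$ are units because $pQ(\pm1)$ are units. Thus $\Z_pv_+$ and $\Z_pv_-$ are orthogonal direct summands of $L_p$. Hence $v_+^2$, $v_-^2$ and the discriminant of $A$ are prime to $p$.

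The integral Hodge conjecture holds for cubic fourfolds \cite{Vo07}, so specialization gives $A\subset A(\overline X)$. Conversely, a class in $A(\overline X)$ is fixed by a power of Frobenius, so it lies in $A_\ell$ for all $\ell\neq p$. Its intersection numbers with $A$ are integers independent of $\ell$, so it comes from an element of $A^\vee$. Since $A^\vee/A$ has order prime to $p$, this element lies in $A$.

Both sides of each equality in (\ref{formula}) are positive and prime to $p$. Let $\ell\neq p$, let $g=\pm\gamma_\ell$, and let $M\subset H_\ell$ be the orthogonal complement of the fixed lattice $H_\ell^g$. As $H_\ell$ is unimodular, it projects onto $M^\vee$, and $M$ and $H_\ell^g$ have the same discriminant up to a unit. The torsion subgroup of $H_\ell/(g-1)H_\ell$ is $M/(g-1)M^\vee$. Its order multiplied by $[M^\vee:M]$ is therefore the $\ell$-part of $\det(1-g\mid M)$. This determinant is $2Q(1)$ for $g=\gamma_\ell$, and $4Q(-1)$ for $g=-\gamma_\ell$.
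\end{proof}

\subsection{Reduction to Theorem \ref{count}}

Let $X$ be general of sign $-1$. Call a prime $\ell\geq5$, $\ell\neq p$, \emph{exceptional} for $X$ if $b_\ell^+(\gamma_\ell)b_\ell^-(\gamma_\ell)\neq1$, or if $\ell$ divides both $pQ(1)$ and $pQ(-1)$.

\begin{prop}\label{tail}
Let $t\geq 5$. The probability that $X$ is general of sign $-1$ and has an exceptional prime $\ell>t$ is $O(1/t)+o(1)$ as $p\ra\infty$.
\end{prop}

\begin{proof}
Choose $\delta>0$ with $(a+1)\delta<1/2$. By Proposition \ref{equi} and Lemma \ref{modl}, the primes $t<\ell\leq p^\delta$ contribute
$$\sum_{t<\ell\leq p^\delta}O(\ell^{-2}+\ell^ap^{-1/2})=O(1/t)+o(1).$$

Put $n_\pm=pQ(\pm1)=pR(\pm2)$. These are positive integers of size $O(p)$. If $\ell$ is exceptional, then by (\ref{formula}) either $\ell^2$ divides one of them, or $\ell$ divides both. For a given $\ell$, this leaves $O(p^2/\ell^2)$ pairs $(n_+,n_-)$. Summing over $\ell>p^\delta$ gives $O(p^{2-\delta})$ pairs. The polynomial $R$ is determined by this pair and by its coefficients in degrees $2$ to $9$. So there are $O(p^{10-\delta})$ possibilities for $Q$. By Theorem \ref{count}, their total probability is $O(p^{-\delta/2})$.
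\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on ranks follow from Propositions \ref{equi} and \ref{AT}. Condition on the sign being $-1$. For fixed $t$, Proposition \ref{equi} shows that
$$\Big(Q(1),\ \prod_{\ell\leq t}b_\ell^+(\gamma_\ell)\Big)
\quad\text{converges in law to}\quad
\Big(\det(1-u),\ \prod_{\ell\leq t}b_\ell^+(g_\ell)\Big).$$
Indeed, for $\ell\neq3$ the function $b^+_\ell$ is invariant under conjugation by similitudes, so its law does not depend on the coset. By Proposition \ref{tail}, we may let $t$ tend to infinity. Formula (\ref{formula}) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
We may assume that $X$ is general of sign $-1$ and that $p$ lies in a fixed class modulo $3$. The argument above also applies to $b^-_\ell$. So both $d(X)/p$ and $v_-^2/p$ have limit laws with no mass at $0$. Note that $3v_+^2\geq d(X)$.

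Let $z\in A(\overline X)\setminus\Z\eta$, and put $w=3z-(z\cdot\eta)\eta$. Then $w$ is a nonzero element of $L$, and $w^2=3d(z)$. The vectors $w\pm\gamma w$ lie in $\Z v_\pm$ and have square at most $4w^2$. One of them is nonzero. Hence
$$36\,d(z)\geq\min(d(X),v_-^2),$$
which proves the first assertion.

Let $S$ be an integral surface of degree $e$ and class $z$. A general linear projection $\overline X\ra\mathbb P^4$ gives a residual effective cycle of class $e\eta-z$. Repeating this twice more gives effective cycles of classes $e\eta+z$ and $3e\eta-z$. By the proof of Chow's moving lemma, the last one meets $S$ properly. So $z^2\leq3e^2$ and $d(z)\leq8e^2$. The second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{K3}]
(1) Let $\ell\geq5$ be congruent to $2$ modulo $3$, with $\ell\neq p$. Let $W_\ell$ be the event that all fixed vectors of Frobenius in $L/\ell L$ are isotropic. If it occurs, then $\ell$ divides $d(z)$ for all $z\in A(X)$, so $X$ has no associated $K3$ surface.

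Fix the sign. By Proposition \ref{equi} and Lemma \ref{modl}, for squarefree $n$ the events $W_\ell$ with $\ell\mid n$ occur simultaneously with probability $\prod_{\ell\mid n}w_\ell+O(n^ap^{-1/2})$, where $w_\ell\geq\ell^{-1}-O(\ell^{-3/2})$. Selberg's sieve \cite[Chapter 6]{IK} bounds the probability that no $W_\ell$ with $\ell\leq t$ occurs by
$$\Big(\sum_{n\leq t}\prod_{\ell\mid n}w_\ell\Big)^{-1}+O(t^{2a+2}p^{-1/2}).$$
Here $n$ runs through the squarefree products of the primes under consideration, so the sum is $\gg(\log t)^{1/2}$. Take for $t$ a small power of $p$.

\bigskip

(2) We may assume that $X$ is general of sign $-1$. Let $\widetilde H$ be the even unimodular overlattice of $L\oplus A_2(-1)$. Up to sign, it is the Mukai lattice of $\mathcal X_\C$. Extend $\gamma$ by the identity on $A_2(-1)$, and put $N=\widetilde H\cap\ker(\gamma^2-1)$. This is the lattice of Hodge classes in $\widetilde H$, and it has signature $(2,2)$. By \cite[Theorem 3.1]{AT} and Proposition \ref{AT}, $\overline X$ has an associated $K3$ surface if and only if $N$ contains $U$.

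This condition is local. Indeed, suppose that every $N_\ell$ contains $U_\ell$. By the theorems of Hasse--Minkowski and Witt, $N$ lies in the genus of a lattice $U\oplus N'$. Such a lattice is unique in its genus by \cite[1.13.3]{Ni}.

The condition at $\ell$ is a locally constant function of $\gamma_\ell$ on the separable locus. For $\ell\neq3$, conjugating $\gamma_\ell$ by a similitude rescales $N_\ell$ by a unit, which does not affect the condition. Let $k_\ell$ be its probability for the element $g_\ell$ of Definition \ref{beta}.

For $\ell\geq5$, the lattice $N_\ell$ is the orthogonal sum of $A_2(-1)_\ell$, $\Z_\ell v_+$ and $\Z_\ell v_-$. A unimodular ternary $\Z_\ell$-lattice contains $U_\ell$. So the condition holds unless $\ell$ divides both $v_+^2$ and $v_-^2$, in which case $\ell$ divides both $pQ(1)$ and $pQ(-1)$. By Lemma \ref{modl}, $k_\ell=1-O(\ell^{-2})$. By Propositions \ref{equi} and \ref{tail}, the limit exists, and
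$$\kappa_r=\frac12\prod_\ell k_\ell.$$

Every $k_\ell$ is positive. To see this, write $L=U\oplus L^\flat$. Take $g$ to be the exchange of the two isotropic basis vectors on $U$, and an element of determinant $1$ on $L^\flat_\ell$. The latter can be chosen so that $g$ lies in the required coset and has separable characteristic polynomial. Then $N_\ell$ contains $U_\ell$.

Finally, $k_5<1$. Split $L/5L$ into nondegenerate subspaces of dimensions $3$, $3$ and $16$. Take a regular unipotent element on the first, the negative of one on the second, and a rotation without eigenvalue $\pm1$ on the third. For any lift with separable characteristic polynomial, both $v_+^2$ and $v_-^2$ are divisible by $5$. As $A_2$ is anisotropic modulo $5$, the lattice $N_5$ does not contain $U_5$.
\end{proof}

\section{The Kuga--Satake construction and canonical lifts}\label{KS}

In this section, we prove Proposition \ref{lift}. Since Frobenius can have determinant $-1$, the usual Kuga--Satake variety of $X$ is only given over an extension of $\F_p$. We need it over $\F_p$ itself, so we first enlarge the lattice.

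\subsection{The Kuga--Satake abelian scheme}

Let $\mathcal C$ be the moduli stack of smooth cubic fourfolds over $\Z[1/6]$. It is a smooth separated Deligne--Mumford stack of relative dimension $20$, see \cite{Ben}. We use the following fact, for which we refer to \cite{An} and to the discussion of cubic fourfolds in \cite{MP}. On the double cover of $\mathcal C_\Q$ that trivializes the determinant of primitive cohomology, the period map to the Shimura variety of $SO(V)$ is \'etale and is defined over $\Q$ at every level, compatibly with the $\ell$-adic sheaves.

Let $L'=L\oplus\Z e$, where $e^2=2$, and let $V'=L'\otimes\Q$. Embed $O(V)$ in $SO(V')$ by $g\mapsto g\oplus\det g$. This embedding preserves spinor norms. Let $K'\subset SO(L'\otimes\widehat\Z)$ be the subgroup of elements of unit spinor norm. Compose the period map with the morphism to the Shimura variety of $SO(V')$. At infinite level, the composite is also equivariant for isometries of determinant $-1$, as one checks over $\C$. So it descends to a morphism from $\mathcal C_\Q$ to the Shimura stack of $SO(V')$ of level $K'$.

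Let $\widetilde K\subset GSpin(V')(\A_f)$ consist of the elements that map to $K'$ and have similitude factor in $\widehat\Z^\times$. It is an extension of $K'$ by $\widehat\Z^\times$. Since $\Q^\times\backslash\A_f^\times=\widehat\Z^\times/\{\pm1\}$, the Shimura stack of level $\widetilde K$ is a $\mu_2$-gerbe over the one of level $K'$. It carries the Kuga--Satake abelian scheme attached to a $\widetilde K$-stable lattice in the Clifford algebra of $V'$. At all primes $\ell\geq5$, we take this lattice to be the Clifford algebra of $L'_\ell$.

Pulling back and spreading out, we get a $\mu_2$-gerbe $\widetilde{\mathcal C}\ra\mathcal C$ over some $\Z[1/N]$, and a polarized abelian scheme $\mathcal A$ over $\widetilde{\mathcal C}$. At a complex point, left multiplication gives an embedding of Hodge structures of weight $0$
\begin{equation}\label{emb}
V\hookrightarrow\End(H_1(\mathcal A,\Q)),\qquad L_\ell=V_\ell\cap\End(T_\ell\mathcal A)\ \text{ for }\ell\geq5.
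\end{equation}
It underlies a morphism of $\Q_\ell$-sheaves over $\Q$, which extends over $\Z[1/N\ell]$ by normality. After increasing $N$, we may assume that the degree of the polarization is invertible, and that the Kodaira--Spencer map of $\mathcal A$ is injective at every point, as it is in characteristic zero.

\subsection{Proof of Proposition \ref{lift}}

A $\mu_2$-gerbe over a finite field is neutral. So $X$ lifts to a point $x\in\widetilde{\mathcal C}(\F_p)$. Let $A_x$ be the fiber of $\mathcal A$ at $x$, and let $\pi$ be its Frobenius endomorphism. On the Tate module, $\pi$ acts through an element of $GSpin(V')(\Q_\ell)$ that lifts $\gamma_\ell^{-1}\oplus\det\gamma_\ell$. By the Weil pairing, its similitude factor is $p$. This proves (1).

Now let $X$ be general of sign $-1$, and let $\alpha_1^{\pm1},\dots,\alpha_{10}^{\pm1}$ be the roots of $Q$. Up to roots of unity, the eigenvalues of $\pi$ are the numbers $p^{1/2}\prod_i\alpha_i^{\pm1/2}$. By \ref{notation}, their valuations are $0$ and $1$. Hence $A_x$ is ordinary.

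The formal neighborhood of $x$ embeds in the deformation space of $A_x$. Over $W=W(\overline\F_p)$, the latter is the Serre--Tate formal torus. The image is a formal branch of the closure of a Shimura subvariety of Hodge type, namely the one attached to $GSpin(V)$. Noot's theorem \cite{No}, see also \cite{Mo}, states that such a branch at an ordinary point is the translate of a formal subtorus by a torsion point. Our branch has a $W$-point, and a formal torus has no nontrivial torsion point over $W$ since $p$ is odd. So the branch contains the origin. In other words, there is a lift $\mathcal X$ of $X$ over $\Z_p$ whose Kuga--Satake scheme is the canonical lift $\widetilde A$ of $A_x$.

The endomorphism $\pi$ lifts to $\widetilde A$. Conjugation by $\pi^{-1}$ is a Hodge automorphism of $\End(H_1(\widetilde A_\C,\Q))$. After tensoring with $\Q_\ell$, it preserves $V_\ell$ and acts on it as $\gamma_\ell$. So it preserves $V$. Let $\gamma$ be its restriction to $V$.

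The $p$-divisible group of $\widetilde A$ is the product of its multiplicative and \'etale parts. So $T_p\widetilde A_\C$ is the sum of two $\pi$-stable summands, on which $\pi$ is respectively $p$ times an automorphism and an automorphism. Therefore $\End(T_p\widetilde A_\C)$ is the sum of three summands, indexed by $i=-1,0,1$, on which conjugation by $\pi^{-1}$ is $p^i$ times an automorphism. The subspace $V_p$ is stable, so it is the sum of its components. By (\ref{emb}), the same holds for $L_p$. This gives (\ref{slopes}). \qed

\section{Local densities}\label{local}

\subsection{Proof of Proposition \ref{FRS}}

We work over $\C$, and write $G$ for the special orthogonal group. Consider the set of points where $c$ is flat and its fiber is reduced with rational singularities. It is open by \cite{El}, and stable under conjugation by $G$. The closure of every conjugacy class contains a semisimple element. So it is enough to show that this set contains every semisimple $s$.

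Let $G_s$ be the connected centralizer of $s$. The map $(g,h)\mapsto gshg^{-1}$ on $G\times G_s$ is smooth at $(1,1)$. We may therefore replace $c$ by the map $h\mapsto c(sh)$ on $G_s$, near $h=1$. The rank is even and $\det s=-1$, so the eigenvalues $1$ and $-1$ of $s$ have odd multiplicities. Thus
$$G_s=SO(2k+1)\times SO(2k'+1)\times\prod_iGL(m_i),$$
with one linear factor for each pair $\lambda_i^{\pm1}$ of other eigenvalues.

Near $h=1$, the polynomial $R$ of $sh$ is a product of pairwise coprime monic factors, one for each factor of $G_s$. Multiplication of coprime monic polynomials is \'etale, so we can treat the factors separately. On a linear factor, the function $\alpha\mapsto\alpha+\alpha^{-1}$ is \'etale at $\lambda_i$. On an orthogonal factor, use the Cayley transform: if $\alpha=(1-t)/(1+t)$, then $\alpha+\alpha^{-1}=2(1+t^2)/(1-t^2)$ is an \'etale function of $t^2$ at $0$.

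Up to \'etale maps, $h\mapsto c(sh)$ is thus the adjoint quotient of the Lie algebra of $G_s$. This quotient is flat with reduced fibers by Kostant \cite{Ko}. Its zero fiber has rational singularities by Hesselink \cite{He}.

The fibers of $c$ are therefore normal. Every component of a fiber contains a semisimple element. The semisimple elements of a fiber form a single conjugacy class under the orthogonal group. They also form a single class under $G$, since each commutes with a reflection. So the fibers are connected, hence integral. \qed

\subsection{A uniform bound}

Let $\Lambda$ be either $L$ or $L^\flat=A_2\oplus U\oplus E_8^2$, and let $2m+2$ be its rank. For any prime $\ell$, let $\Omega_\ell$ be the set of isometries of $\Lambda_\ell$ of determinant $-1$, with its invariant probability measure.

We use two results on a flat morphism $f$ between smooth geometrically irreducible varieties over $\Q$ whose fibers are reduced with rational singularities. Over any $\Q_\ell$, the direct image by $f$ of a smooth measure with compact support has a continuous density \cite{AA}. Moreover, for a model of $f$ over $\Z$ of relative dimension $e$, there is a constant $C$ such that, for all large $\ell$ and all $k$, every fiber of $f$ on $\Z/\ell^k\Z$-points has at most $C\ell^{ke}$ elements \cite{CGH}.

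By Proposition \ref{FRS}, both apply to $c$. Using the second for large $\ell$ and the first for the others, we get an absolute constant $C$ such that
\begin{equation}\label{density}
\mathrm{Prob}\{g\in\Omega_\ell:\ c(g)\in W\}\leq C\,\vol(W)
\end{equation}
for all $\ell$ and all open sets $W\subset\Q_\ell^m$.

\bigskip

Let $\gamma$ be an isometry of $\Lambda\otimes\Q_\ell$ of determinant $-1$, with distinct eigenvalues $1,-1,\alpha_1^{\pm1},\dots,\alpha_m^{\pm1}$. Put $y_i=\alpha_i+\alpha_i^{-1}$ and
$$J(\gamma)=\prod_{i<j}(y_i-y_j)^2\prod_i(y_i^2-4).$$
The connected centralizer of $\gamma$ is a torus $T$ of dimension $m$. It acts on the eigenlines of $\alpha_1,\dots,\alpha_m$ by characters $t_1,\dots,t_m$, which form a basis of its character group. Give $T(\Q_\ell)$ the measure $|\omega|$, where $\omega=\bigwedge_idt_i/t_i$. Put
$$I_\ell(\gamma)=\sum_M\frac1{\vol(\mathrm{Stab}_{T(\Q_\ell)}M)}.$$
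The sum is over the $T(\Q_\ell)$-orbits of $\gamma$-stable lattices $M$ isometric to $\Lambda_\ell$.

\begin{prop}\label{orbital}
We have $I_\ell(\gamma)\ll|J(\gamma)|_\ell^{-1/2}$, with an absolute implied constant.
\end{prop}

\begin{proof}
Let $G$ be the special orthogonal group of $\Lambda\otimes\Q_\ell$. It acts transitively on the lattices isometric to $\Lambda_\ell$, because $\Omega_\ell$ is not empty. Normalize its Haar measure so that the stabilizer of $\Lambda_\ell$ has volume $1$.

Choose finitely many of the orbits in the sum, and let $I$ be their contribution. Then $I$ is the measure of the set $Z\subset T(\Q_\ell)\backslash G$ of those $g$ such that $g\Lambda_\ell$ lies in one of these orbits. Let $D$ be a small neighborhood of $\gamma$ in $T(\Q_\ell)\gamma$. We may assume that $D$ stabilizes all lattices in the chosen orbits, that $|J|_\ell$ is constant on $D$, and that $c$ is injective on $D$.

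The map
$$Z\times D\ra\Omega_\ell,\qquad(g,\delta)\mapsto g^{-1}\delta g$$
is at most two-to-one, since $T(\Q_\ell)$ has index $2$ in the centralizer of $\delta$ in $G$. Its Jacobian is the absolute value of the determinant of $1-\mathrm{Ad}\,\delta$ on $\mathrm{Lie}\,G/\mathrm{Lie}\,T$. For $\delta=\gamma$, the eigenvalues of $\mathrm{Ad}\,\delta$ on this space are $-1$, the $\pm\alpha_i^{\pm1}$, and the $\alpha_i^{\pm1}\alpha_j^{\pm1}$ with $i<j$. So the Jacobian is $|2J(\gamma)|_\ell$.

On the other hand, the Jacobian of $c$ on $D$ is
$$\Big|\prod_{i<j}(y_i-y_j)\prod_i(\alpha_i-\alpha_i^{-1})\Big|_\ell=|J(\gamma)|_\ell^{1/2}.$$
Applying (\ref{density}) to $W=c(D)$ gives
$$\tfrac12\,|2J(\gamma)|_\ell\cdot I\cdot\vol(D)\leq C\,|J(\gamma)|_\ell^{1/2}\,\vol(D).$$
This bounds every finite partial sum $I$, and proves the result.
\end{proof}

\section{Proof of Theorem \ref{count}}

Fix a polynomial $Q$ that comes from some $X$ which is general of sign $-1$. Let $E=\Q[x]/(Q)$, let $F$ be its totally real subfield, and let $\chi$ be the quadratic character of $E/F$. Let $\Sigma$ be the set of primes dividing $6p$ or the discriminant of the integral polynomial $p(x^2-1)Q$. This discriminant is nonzero and bounded by a power of $p$. Hence, for every constant $C$,
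\begin{equation}\label{divisor}
C^{|\Sigma|}\ll_{C,\varepsilon}p^\varepsilon.
\end{equation}

\subsection{From cubic fourfolds to lattices}

Let $\gamma\in O(V)$ have characteristic polynomial $(x^2-1)Q$. Say that a lattice $M\subset V$ in the genus of $L$ is \emph{adapted} to $\gamma$ if $\gamma M_\ell=M_\ell$ for all $\ell\neq p$, and $M_p$ has a decomposition as in (\ref{slopes}). Let $h(Q)$ be the number of $O(L)$-conjugacy classes of such $\gamma$ to which $L$ is adapted.

\begin{lem}\label{inject}
The probability in Theorem \ref{count} is $O(p^{-20}h(Q))$.
\end{lem}

\begin{proof}
Proposition \ref{lift} attaches one of these classes to $X$. The line $H^{3,1}(\mathcal X_\C)$ is one of the $22$ eigenlines of $\gamma$. By the Torelli theorem \cite{Vo86}, the class of $\gamma$ thus determines $\mathcal X_\C$ up to boundedly many choices. Since $\mathcal C$ is separated, $\mathcal X_\C$ determines $\overline X$. The automorphism groups of the points of $\mathcal C$ have bounded order, so $\overline X$ has a bounded number of forms over $\F_p$.

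There are therefore $O(h(Q))$ isomorphism classes of $X$. Each accounts for $O(p^{36})$ cubic forms, and the number of smooth cubic forms is asymptotic to $p^{56}$.
\end{proof}

\begin{lem}\label{rational}
The elements $\gamma$ that have an adapted lattice form $O_\varepsilon(p^\varepsilon)$ conjugacy classes under $O(V)$.
\end{lem}

\begin{proof}
The space $V$ is the orthogonal sum of two eigenlines of $\gamma$ and of a copy of $E$, with the form $\mathrm{Tr}_{E/\Q}(\xi x\overline y)$ for some $\xi\in F^\times$. The class of $\gamma$ is determined by the square classes of the two lines and by $\xi$ modulo norms from $E$.

Let $\ell\notin\Sigma$. Then $\Z_\ell[\gamma]=\Z_\ell^2\times\mathcal O_{E,\ell}$ is \'etale over $\Z_\ell$. A self-dual $\gamma$-stable lattice splits accordingly into self-dual pieces. So the two square classes are units at $\ell$, and $\xi$ is a local norm at all places above $\ell$. By the Hasse norm theorem, there are at most $C^{|\Sigma|}$ possibilities, for an absolute constant $C$. Now use (\ref{divisor}).
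\end{proof}

\subsection{Counting adapted lattices}

Fix $\gamma$ with an adapted lattice. Its connected centralizer $T$ is the torus of elements of $E$ of norm $1$ over $F$. Let $Y$ be the set of lattices adapted to $\gamma$. By Lemmas \ref{inject} and \ref{rational}, Theorem \ref{count} follows from the next estimate.

\begin{prop}
The set $T(\Q)\backslash Y$ has $O_\varepsilon(p^{10+\varepsilon})$ elements.
\end{prop}

\begin{proof}
The set $Y$ is a restricted product of sets $Y_\ell$ of local lattices. Let $S_\ell$ be the sum of $1/\vol(\mathrm{Stab}\,M)$ over $T(\Q_\ell)\backslash Y_\ell$, for the measure $|\omega|$. Thus $S_\ell=I_\ell(\gamma)$ for $\ell\neq p$.

The form $\omega$ is a rational form multiplied by the square root of a rational number, so it can be used to define the Tamagawa measure. The Tamagawa number of $T$ is $2$, see \cite{On}, and $T(\R)$ has volume $(2\pi)^{10}$. So, for the measure $\prod_\ell L_\ell(1,\chi)|\omega|_\ell$, where $L_\ell(s,\chi)$ is the Euler factor at $\ell$, the quotient $T(\Q)\backslash T(\A_f)$ has volume $2(2\pi)^{-10}L(1,\chi)$. Decomposing $Y$ into orbits under $T(\A_f)$, we get
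\begin{equation}\label{mass}
\sum_{M\in T(\Q)\backslash Y}\frac1{|\mathrm{Stab}_{T(\Q)}M|}=\frac{2L(1,\chi)}{(2\pi)^{10}}\prod_\ell\frac{S_\ell}{L_\ell(1,\chi)}.
\end{equation}
The stabilizers on the left consist of roots of unity of $E$, so they have bounded order. The numbers $L_\ell(1,\chi)^{\pm1}$ are bounded. Also $L(1,\chi)\ll_\varepsilon p^\varepsilon$, since the discriminant of $E$ is bounded by a power of $p$. It remains to estimate the $S_\ell$.

\bigskip

Suppose that $\ell\notin\Sigma$. As in Lemma \ref{rational}, an element of $Y_\ell$ is the same as a self-dual $\mathcal O_{E,\ell}$-lattice in a hermitian line. These form a single orbit, whose stabilizer has volume $|T(\F_\ell)|\ell^{-10}=L_\ell(1,\chi)^{-1}$. So the factor at $\ell$ in (\ref{mass}) is $1$. We also have $|J(\gamma)|_\ell=1$.

Suppose that $\ell\in\Sigma$ and $\ell\neq p$. Then $S_\ell\ll|J(\gamma)|_\ell^{-1/2}$ by Proposition \ref{orbital}.

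Finally, let $\ell=p$. Let $\gamma_0$ be the restriction of $\gamma$ to the subspace of slope $0$, and let $T_0$ be its connected centralizer. Then $T(\Q_p)=\Q_p^\times\times T_0(\Q_p)$. For $M\in Y_p$, the summands $M^{(1)}$ and $M^{(-1)}$ are isotropic of rank one and dual to each other. The factor $\Q_p^\times$ permutes the choices for this pair transitively, with stabilizer $\Z_p^\times$. The summand $M^{(0)}$ is stable under $\gamma_0$, and is isometric to $L_p^\flat$ by Witt cancellation. Hence
$$S_p=(1-p^{-1})^{-1}I_p(\gamma_0)\ll|J(\gamma_0)|_p^{-1/2}.$$
Exactly one of the $y_i$ is not integral at $p$, and it has absolute value $p$. So $|J(\gamma)|_p=p^{20}|J(\gamma_0)|_p$, and
$$S_p\ll p^{10}|J(\gamma)|_p^{-1/2}.$$

\bigskip

The number $J(\gamma)$ is rational and nonzero. By the product formula, the right side of (\ref{mass}) is
$$\ll_\varepsilon p^{10+\varepsilon}\,C^{|\Sigma|}\prod_\ell|J(\gamma)|_\ell^{-1/2}=p^{10+\varepsilon}\,C^{|\Sigma|}\,|J(\gamma)|^{1/2}$$
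for an absolute constant $C$. The $y_i$ are real and lie in $[-2,2]$, so $|J(\gamma)|$ is bounded. With (\ref{divisor}), this proves the proposition, and Theorem \ref{count}.
\end{proof}

\end{document}
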